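\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\bK}{\bar{K}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf On the convergence of the combinatorial Ricci flow for inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove a Chow-Luo type criterion for the extended combinatorial Ricci flow of Euclidean inversive distance circle packings. No packing is assumed to exist, and the inversive distances are arbitrary in $(-1,+\infty)$. If the prescribed curvature satisfies Thurston's strict inequalities, every solution converges; if every solution converges, the weak inequalities hold. Under the usual structure condition, which covers all nonnegative inversive distances, convergence is always exponentially fast, even when the limit has degenerate triangles, and we determine the long time behavior for every prescribed curvature. We also show that the extended curvatures fill the interior of Thurston's polytope, whereas the curvatures of nondegenerate packings need not form a convex set.
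\end{abstract}

\section{Introduction}

Circle packings on triangulated surfaces were used by Thurston \cite{T} to construct hyperbolic structures. He characterized their curvatures by finitely many linear inequalities, and Chow and Luo \cite{CL} found that the same inequalities decide the convergence of a discrete Ricci flow. The purpose of this paper is to establish this connection for the inversive distance circle packings of Bowers and Stephenson \cite{BS}, in which neighboring circles may be disjoint.

Let $M$ be a closed connected surface with a simplicial triangulation $\mathcal{T}=\{V,E,F\}$, and write $V=\{1,\cdots,N\}$. A weight $\Phi:E\to[0,\frac{\pi}{2}]$ and radii $r\in\R^N_{>0}$ give the edge $\{ij\}$ the length $(r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij})^{1/2}$, and these lengths make every face a Euclidean triangle. The curvature $K_i$ is $2\pi$ minus the sum of the angles at $i$. Its average is $K_{av}=2\pi\chi(M)/N$. For $A\subset V$, denote by $F_A$ the subcomplex spanned by $A$, and by $Lk(A)$ the set of pairs $(e,v)$ such that $v\in A$, the edge $e$ has no end point in $A$, and $e$, $v$ span a face.

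\begin{theorem}\label{thm-CL}\textbf{(Chow-Luo \cite{CL})}
The flow $r_i'=(K_{av}-K_i)r_i$ converges if and only if
\[
K_{av}|A|>-\sum_{(e,v)\in Lk(A)}\big(\pi-\Phi(e)\big)+2\pi\chi(F_A)
\]
for every nonempty proper subset $A\subset V$. In that case it converges exponentially fast.
\end{theorem}

In an inversive distance circle packing, $\cos\Phi_{ij}$ is replaced by a number $I_{ij}>-1$, and the triangle inequalities can fail. Rigidity was proved by Guo \cite{Guo} and Luo \cite{Luo} for $I\geq0$, and by Xu \cite{Xu1}, following an observation of Zhou \cite{Zhou}, under the \emph{structure condition}
\begin{equation}\label{S}
I_{ij}+I_{ik}I_{jk}\geq0\quad\text{for every face $\{ijk\}$ and every ordering of its vertices.}
\end{equation}
Ge and Jiang \cite{GJ} continued the Ricci flow through degenerate triangles by means of the extension of Bobenko, Pinkall and Springborn \cite{BPS} and Luo \cite{Luo}. They proved the following theorem for $I\geq0$. Xu \cite{Xu2} proved it under (\ref{S}), together with the uniqueness of solutions.

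\begin{theorem}\label{thm-GJ}\textbf{(Ge-Jiang, Xu)}
Assume (\ref{S}). If the prescribed curvature is the curvature of a packing without degenerate triangles, then the extended flow converges exponentially fast to that packing, up to scaling.
\end{theorem}

Unlike Theorem \ref{thm-CL}, this result assumes that the packing sought already exists. Ge and Jiang showed that Thurston's inequalities are necessary for existence, and left the existence part of the Andreev-Thurston theorem open. We remove both hypotheses of Theorem \ref{thm-GJ}: Thurston's inequalities alone imply convergence, for every $I>-1$, and their weak form is necessary (Theorem \ref{thm-A}). Under (\ref{S}) we show that convergence is always exponential, and that a nonconvergent solution goes to infinity at a logarithmic or a linear rate (Theorem \ref{thm-B}). Neither degenerate limits nor the role of (\ref{S}) in the rate can be avoided (Theorems \ref{thm-C} and \ref{thm-D}).

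Let us mention the other closely related work. For intersecting circles, that is $-1<I\leq1$, satisfying (\ref{S}), the analogue of Theorem \ref{thm-CL} is due to Ge, Hua and Zhou \cite{GHZ}. Chow and Luo asked what their flow does when the inequalities fail, and Takatsu \cite{Ta} treated the borderline case for $\Phi\in[0,\frac\pi2]$ and zero curvature. For $I>1$, Bobenko and Lutz \cite{BL} and Zhu \cite{Zhu} obtained existence theorems by allowing edge flips; here the triangulation is fixed. Obtaining existence from the properness of a potential goes back to Colin de Verdi\`ere \cite{CdV}, and possibly degenerate minimizers appear in other settings in \cite{BPS,LY}. The convergence of the gradient of an unbounded convex function to a point of minimal norm is a general phenomenon, see Hirai and Sakabe \cite{HS}.

The paper is organized as follows. The results are stated in Section \ref{sec-metric}. Section \ref{sec-general} treats arbitrary $I>-1$, where the potential is not convex. Section \ref{sec-rate} deals with rates; its main step is an error bound at degenerate metrics. Section \ref{sec-range} concerns the range of the curvature, and Section \ref{sec-examples} contains examples.

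\section{Generalized inversive distance circle packing metrics}\label{sec-metric}

Fix $I:E\to(-1,+\infty)$. We use the coordinates $u_i=\ln r_i$ throughout, and call any $u\in\R^N$ a \emph{generalized metric}. It defines positive lengths
\[
l_{ij}=\sqrt{r_i^2+r_j^2+2r_ir_jI_{ij}}.
\]
A face $\{ijk\}$ is \emph{degenerate with apex $i$} if $l_{jk}\geq l_{ij}+l_{ik}$. Let $\Omega\subset\R^N$ be the open set, possibly empty, on which no face is degenerate. Put $\Lambda(x)=\arccos x$ on $[-1,1]$, $\Lambda(x)=\pi$ for $x\leq-1$ and $\Lambda(x)=0$ for $x\geq1$. As in \cite{GJ}, the extended angles and the extended curvature are
\[
\tth_i^{jk}=\Lambda\bigg(\frac{l_{ij}^2+l_{ik}^2-l_{jk}^2}{2l_{ij}l_{ik}}\bigg),\qquad
\tK_i=2\pi-\sum_{\{ijk\}\in F}\tth_i^{jk}.
\]
A degenerate face has angle $\pi$ at its apex and $0$ at the other vertices. On $\Omega$ we recover the usual angles $\theta$ and curvature $K$. The map $\tK$ is bounded and continuous, and takes values in
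\[
\Pi=\Big\{x\in\R^N\;\Big|\;\sum_{i}x_i=2\pi\chi(M)\Big\}.
\]
For a prescribed curvature $\bK\in\Pi$, for instance $\bK=K_{av}\one$, the extended flow is
\begin{equation}\label{flow}
u_i'(t)=\bK_i-\tK_i(u(t)),\qquad u(0)\in\R^N.
\end{equation}
By Peano's theorem, every initial value has at least one solution on $[0,+\infty)$. The sum $\sum_i u_i$ is constant along every solution, and the limit $u^*$ of a convergent solution satisfies $\tK(u^*)=\bK$.

For $\emptyset\neq A\subsetneq V$ and $x\in\Pi$, set
\[
\sigma_A(x)=\sum_{i\in A}x_i+\sum_{(e,v)\in Lk(A)}\big(\pi-\Lambda(I_e)\big)-2\pi\chi(F_A).
\]
Thurston's strict and weak inequalities define the sets
\[
\cP^\circ=\{x\in\Pi\mid\sigma_A(x)>0\text{ for all }A\},\qquad
\cP=\{x\in\Pi\mid\sigma_A(x)\geq0\text{ for all }A\}.
\]
The set $\cP$ is compact and convex. Since no $\sigma_A$ is constant on $\Pi$, the interior of $\cP$ in $\Pi$ is $\cP^\circ$.

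\begin{theorem}\label{thm-A}
Let $I>-1$ be arbitrary, and let $\bK\in\Pi$.
\begin{description}
\item[(1)] If $\bK\in\cP^\circ$, then every solution of (\ref{flow}) converges to a generalized metric with curvature $\bK$.
\item[(2)] If every solution of (\ref{flow}) converges, then $\bK\in\cP$.
\end{description}
Consequently, $\bK\in\cP^\circ$ if and only if all solutions converge for all prescribed curvatures in some neighborhood of $\bK$ in $\Pi$.
\end{theorem}

Under the structure condition, and in particular for $I\geq0$, we can describe every solution for every $\bK$.

\begin{theorem}\label{thm-B}
Assume (\ref{S}). Then $\cP\neq\emptyset$. Let $\bK\in\Pi$, let $K^*$ be the point of $\cP$ nearest to $\bK$ in the Euclidean norm, and let $u(t)$ solve (\ref{flow}). As $t\to+\infty$, all angles $\tth_i^{jk}(u(t))$ converge, their limits do not depend on $u(0)$, and
\begin{equation}\label{asymp}
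\tK(u(t))\to K^*,\qquad u(t)=t(\bK-K^*)+O(\ln t).
\end{equation}
Exactly one of the following cases occurs.
\begin{description}
\item[(1)] $\bK\in\tK(\R^N)$. This holds whenever $\bK\in\cP^\circ$. Then $u(t)$ converges exponentially fast, whether or not its limit lies in $\Omega$.
\item[(2)] $\bK\in\cP\setminus\tK(\R^N)$. Then $c\ln t\leq|u(t)|\leq C\ln t$ for large $t$, with $c,C>0$.
\item[(3)] $\bK\notin\cP$. Then $u(t)/t\to\bK-K^*\neq0$.
\end{description}
\end{theorem}

For $I\geq0$, the set $\cP^\circ$ is Thurston's polytope for the weight $\Phi=\Lambda(I)$. Moreover, every triangulated torus carries a flat tangency packing \cite{T}. Thus Theorems \ref{thm-CL} and \ref{thm-B} give the following.

\begin{corollary}
Let $I\geq0$ and $\bK=K_{av}\one$. If Chow-Luo's flow converges for the weight $\Phi=\Lambda(I)$, then (\ref{flow}) converges exponentially fast from every initial value. This is the case for every triangulated torus and every $I\geq1$.
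\end{corollary}

Next, the existence part of the Andreev-Thurston theorem holds for generalized metrics, and fails for nondegenerate ones as soon as one pair of adjacent circles is disjoint.

\begin{theorem}\label{thm-C}
Assume (\ref{S}).
\begin{description}
\item[(1)] $\emptyset\neq\cP^\circ\subset\tK(\R^N)\subset\cP$.
\item[(2)] $K(\Omega)\subset\cP^\circ$, with equality if and only if $I\leq1$ on all edges.
\item[(3)] On the boundary of a tetrahedron there is $I\geq1$ for which $K(\Omega)$ is not convex. Hence in general no system of linear inequalities describes $K(\Omega)$.
\end{description}
\end{theorem}

Finally, exponential convergence does not extend to the whole range $I>-1$, and there the existence of a packing does not even imply convergence.

\begin{theorem}\label{thm-D}
For every $b\in(0,\frac12)$, each of the following occurs on some triangulated torus with $I\geq-b$, with $\bK=0$, and with a flat metric in $\Omega$.
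\begin{description}
\item[(1)] Some solution stays in $\Omega$ and does not converge.
\item[(2)] $\bK\in\cP^\circ$, and some solution stays in $\Omega$ and converges, but not exponentially fast.
\end{description}
\end{theorem}

\begin{remark}
Theorem \ref{thm-A} does not decide convergence for $\bK\in\cP\setminus\cP^\circ$. No criterion in terms of the functions $\sigma_A$ can do so, by Example \ref{ex-boundary}. We also do not give a closed description of $K(\Omega)$. Under (\ref{S}) the flow provides a test: $\bK\in K(\Omega)$ if and only if one solution, or equivalently every solution, converges to a point of $\Omega$.
\end{remark}

Below, $c$ and $C$ are positive constants which may change from line to line.

\section{Deform the metric for arbitrary inversive distance}\label{sec-general}

In this section we only assume $I>-1$. We begin with a single face $\tau=\{123\}$ and its angle map $\tth_\tau=(\tth_1,\tth_2,\tth_3)$ on $\R^3$. We have
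\begin{equation}\label{cos}
\tth_1=\Lambda(c_1),\qquad c_1=\frac{r_1^2+I_{12}r_1r_2+I_{13}r_1r_3-I_{23}r_2r_3}{l_{12}l_{13}},
\end{equation}
and similarly for $\tth_2$ and $\tth_3$.

\begin{lemma}\label{lem-W}
The face $\tau$ is nondegenerate for some $u$. There is $L>0$ such that $|\tth_\tau(u)-\tth_\tau(v)|\leq L|u-v|^{1/2}$ for all $u,v\in\R^3$. There is a function $W_\tau\in C^1(\R^3)$ with $W_\tau(0)=0$ and $\nabla W_\tau=\tth_\tau$.
\end{lemma}

\begin{proof}
If $\tau$ were always degenerate, the continuous map $\tth_\tau$ would take at most three values and so be constant. This is impossible, since $\tth_i\to0$ as $r_i\to+\infty$ for each $i$.

Since $I_{ij}>-1$, the length $l_{ij}$ is comparable to $\max(r_i,r_j)$, and $\ln l_{ij}$ has bounded gradient in $u$. Hence each of the four terms of $c_1$ is bounded and has bounded gradient. As $\Lambda$ is $\frac12$-H\"older on $\R$, the second assertion follows.

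Where $\tau$ is nondegenerate with area $S$, the cosine law gives, with no sign condition (see \cite[Section 2]{Xu1}),
\[
\frac{\partial\theta_1}{\partial u_2}
=\frac{r_1^2r_2^2(1-I_{12}^2)+r_1^2r_2r_3(I_{23}+I_{12}I_{13})+r_1r_2^2r_3(I_{13}+I_{12}I_{23})}{2Sl_{12}^2}
=\frac{\partial\theta_2}{\partial u_1}.
\]
Where a triangle inequality is strictly reversed, the angles are locally constant. The remaining points lie in the zero set of Heron's polynomial, which is a nonzero polynomial in $r$ by the first assertion. Thus $\partial\tth_i/\partial u_j=\partial\tth_j/\partial u_i$ almost everywhere.

On a line parallel to a coordinate axis, $c_i$ is constant or has a bounded number of critical points, since these are the zeros of a polynomial of bounded degree in the varying radius. So $\tth_i$ is absolutely continuous on such lines, with uniformly bounded variation. In particular its partial derivatives are locally integrable. By Fubini's theorem, the continuous form $\sum_i\tth_i\,du_i$ has zero integral around every coordinate rectangle. It therefore has a $C^1$ primitive.
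\end{proof}

For $x\in\Pi$, define the extended Ricci potential on $\R^N$ by
\[
G_x(u)=\sum_{i\in V}(2\pi-x_i)u_i-\sum_{\tau\in F}W_\tau(u).
\]
Then $\nabla G_x=\tK-x$, and (\ref{flow}) is the negative gradient flow of $G_{\bK}$.

For a face $\tau=\{ijk\}$ and $A\subset V$, put
\[
g_\tau(A)=\begin{cases}0,&A\cap\tau=\emptyset,\\ \pi-\Lambda(I_{jk}),&A\cap\tau=\{i\},\\ \pi,&|A\cap\tau|\geq2.\end{cases}
\]
If $n_k$ faces have exactly $k$ vertices in $A$, then $F_A$ has $(n_2+3n_3)/2$ edges, so $\chi(F_A)=|A|-(n_2+n_3)/2$. Therefore
\begin{equation}\label{sigma}
\sigma_A(x)=\sum_{\tau\in F}g_\tau(A)-\sum_{i\in A}(2\pi-x_i).
\end{equation}
The next proposition says that $G_x$ stays within bounded distance of a piecewise linear function, the Lov\'asz extension of Thurston's set function. No convexity is involved.

\begin{proposition}\label{prop-PL}
There is $C$ such that, for all $x\in\Pi$ and $u\in\R^N$,
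\[
\bigg|G_x(u)-\int_{\min u}^{\max u}\sigma_{A_s}(x)\,ds\bigg|\leq C,\qquad\text{where }A_s=\{i\in V\mid u_i\leq s\}.
\]
\end{proposition}

\begin{proof}
Consider $\tau=\{123\}$ with $u_1\leq u_2\leq u_3$, and set $\xi=u_2-u_1$, $\eta=u_3-u_2$. With $a=r_1/r_2$ and $b=r_1/r_3$, so that $0<b\leq a=e^{-\xi}\leq1$, formula (\ref{cos}) reads
\[
c_1=\frac{ab+I_{12}b+I_{13}a-I_{23}}{\sqrt{1+a^2+2I_{12}a}\,\sqrt{1+b^2+2I_{13}b}}=-I_{23}+O(e^{-\xi}).
\]
With $b'=r_2/r_3$, so that $0<b\leq b'=e^{-\eta}\leq1$, we have likewise
\[
c_3=\frac{1+I_{13}b+I_{23}b'-I_{12}bb'}{\sqrt{1+b^2+2I_{13}b}\,\sqrt{1+b'^2+2I_{23}b'}}=1+O(e^{-\eta}).
\]
Both estimates are uniform, because both expressions are smooth on $[0,1]^2$. Regard $W_\tau$ as a function of $(\xi,\eta,u_3)$. Since $\Lambda(-y)=\pi-\Lambda(y)$,
\[
\partial_\xi W_\tau=-\tth_1=-\big(\pi-\Lambda(I_{23})\big)+O(e^{-\xi/2}),\qquad
\partial_\eta W_\tau=\tth_3-\pi=-\pi+O(e^{-\eta/2}).
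\]
Also $W_\tau=\pi u_3$ when $\xi=\eta=0$. Integrating, we obtain
\[
W_\tau(u)=\pi u_2-\big(\pi-\Lambda(I_{23})\big)\xi+O(1)=\pi\max u-\int_{\min u}^{\max u}g_\tau(A_s)\,ds+O(1),
\]
where the maximum and minimum are taken over $V$. On the other hand, $\sum_i(2\pi-x_i)=\pi|F|$, so
\[
\sum_{i\in V}(2\pi-x_i)u_i=\pi|F|\max u-\int_{\min u}^{\max u}\sum_{i\in A_s}(2\pi-x_i)\,ds.
\]
Subtract the sum of the $W_\tau$ and use (\ref{sigma}).
\end{proof}

Let $\one_A$ be the indicator vector of $A$. The proposition gives $G_x(-s\one_A)=s\,\sigma_A(x)+O(1)$ for $s\geq0$, and hence the following.

\begin{corollary}\label{cor-proper}
$G_x$ is bounded below if and only if $x\in\cP$. If $x\in\cP^\circ$, then $G_x(u)\geq c(\max u-\min u)-C$; in particular $G_x$ attains its minimum and $x\in\tK(\R^N)$.
\end{corollary}

In place of convexity we use some facts from o-minimal geometry; see \cite{DM} for the background. A set or function is \emph{globally subanalytic} if it is definable in the structure $\R_{an}$. Semialgebraic functions, $\Lambda$, and the restriction of $\exp$ to a compact interval have this property. So $\tK$ is globally subanalytic as a function of $r\in\R^N_{>0}$, and also as a function of $u$ on any ball.

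\begin{description}
\item[(O1)] A globally subanalytic set is a finite union of connected $C^1$ submanifolds \cite{DM}.
\item[(O2)] A globally subanalytic function of one variable $\rho$ either vanishes for large $\rho$, or is asymptotic to $a\rho^\alpha$ as $\rho\to+\infty$, with $a\neq0$ and $\alpha\in\mathbb{Q}$ \cite{D}.
\item[(O3)] If $f(s,u)$ is bounded and globally subanalytic, then $u\mapsto\int_0^1f(s,u)\,ds$ is definable in the o-minimal structure $\R_{an,\exp}$ \cite{CLR,CM}.
\item[(O4)] (Kurdyka's form of the \L ojasiewicz inequality \cite[Theorem 1]{Ku}.) Let $f>0$ be a $C^1$ function on a bounded open set, definable in an o-minimal structure. There are $c,\delta>0$ and a positive, strictly increasing $C^1$ function $\Psi$ on $(0,\delta)$ such that $\Psi'(f)|\nabla f|\geq c$ wherever $f<\delta$.
\end{description}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Write $G=G_{\bK}$. Along any solution, $\frac{d}{dt}G(u)=-|\nabla G(u)|^2=-|u'|^2$.

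(1) Since $G(u(t))$ is nonincreasing and $\sum_iu_i(t)$ is constant, Corollary \ref{cor-proper} shows that $u(t)$ stays in an open ball $B$ centered at $0$. Let $G_\infty=\lim G(u(t))$. If this value is reached in finite time, then $u$ is constant afterwards. Otherwise, note that
\[
G(u)=\int_0^1\langle\tK(su)-\bK,u\rangle\,ds
\]
is definable on $B$ by (O3). Apply (O4) to $f=G-G_\infty$ on $B\cap\{G>G_\infty\}$. For large $t$,
\[
\frac{d}{dt}\Psi\big(f(u(t))\big)=-\Psi'(f)|\nabla f|^2\leq-c|u'(t)|.
\]
As $\Psi>0$, the trajectory has finite length, and so it converges.

(2) By (O1), the set $\{r\in\R^N_{>0}\mid\tK=\bK\}$ is a finite union of connected $C^1$ submanifolds. The differential of $G$ vanishes at their points, so $G$ is constant on each of them. Thus $G$ has finitely many critical values. If $\bK\notin\cP$, Corollary \ref{cor-proper} lets us choose $u(0)$ with $G(u(0))$ below all of them. No solution with this initial value can converge.

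The last assertion follows because $\cP^\circ$ is the interior of $\cP$ in $\Pi$.
\end{proof}

\section{Deform the metric under the structure condition}\label{sec-rate}

We assume (\ref{S}) in this section and the next. We shall use the following result, which is due to Guo \cite{Guo} and Luo \cite{Luo} when $I\geq0$.

\begin{lemma}\label{lem-Xu}(Xu \cite[Section 2]{Xu1})
Each $W_\tau$ is concave on $\R^3$. Where $\tau$ is nondegenerate, the Hessian of $W_\tau$ has rank $2$ and its kernel is spanned by $(1,1,1)^T$.
\end{lemma}

Thus every $G_x$ is convex, and its minimizers are the solutions of $\tK(u)=x$. By Corollary \ref{cor-proper},
\begin{equation}\label{incl}
\cP^\circ\subset\tK(\R^N)\subset\cP.
\end{equation}
Introduce the nonnegative functions
\[
B_\tau(u,z)=W_\tau(z)-W_\tau(u)+\langle\tth_\tau(z),u-z\rangle,
\]
where the inner product is over the vertices of $\tau$.

\begin{lemma}\label{lem-angles}
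Let $x\in\cP$ and $m=\inf G_x$. For all $u,v\in\R^N$,
\[
\sum_{\tau\in F}|\tth_\tau(u)-\tth_\tau(v)|^3\leq C\big(G_x(u)+G_x(v)-2m\big).
\]
In particular, generalized metrics with the same curvature have the same angles.
\end{lemma}

\begin{proof}
The gradient of $B_\tau(\cdot,z)$ at $u$ is $y=\tth_\tau(z)-\tth_\tau(u)$. If $y\neq0$, Lemma \ref{lem-W} gives, for $s\geq0$,
\[
0\leq B_\tau(u-sy/|y|,z)\leq B_\tau(u,z)-s|y|+\tfrac23Ls^{3/2}.
\]
Taking $s=|y|^2/L^2$ yields $B_\tau(u,z)\geq|y|^3/(3L^2)$. Apply this to $u$ and to $v$ with $z=(u+v)/2$, and observe that
\[
\sum_{\tau\in F}\big(B_\tau(u,z)+B_\tau(v,z)\big)=G_x(u)+G_x(v)-2G_x(z)\leq G_x(u)+G_x(v)-2m.\qedhere
\]
\end{proof}

At a degenerate minimizer, linearization is not available: the potential need not be twice differentiable, and the minimizer need not be isolated modulo scaling. We show that the potential nevertheless grows quadratically away from the set of minimizers. The reason is that, to first order, a face stays degenerate when the variation of $u$ at its apex is at most a weighted average of the variations at the other two vertices.

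\begin{lemma}\label{lem-h}
For a face $\{123\}$, let $h=l_{12}+l_{13}-l_{23}$. Then $\partial h/\partial u_1>0$ everywhere. At a point where $h=0$, the gradient of $h$ is a positive multiple of
\[
\big(1,\,-l_{13}/l_{23},\,-l_{12}/l_{23}\big).
\]
If $I_{23}\leq1$ then $h>0$ everywhere, and if $I_{23}>1$ then $h<0$ somewhere.
\end{lemma}

\begin{proof}
Adding two of the inequalities (\ref{S}) gives $(I_{12}+I_{13})(1+I_{23})\geq0$, so $I_{12}+I_{13}\geq0$. For $j=2,3$ we have
\[
\frac{\partial l_{1j}}{\partial r_1}=\frac{y}{\sqrt{y^2+(1-I_{1j}^2)r_j^2}},\qquad y=r_1+I_{1j}r_j.
\]
If $I_{1j}\geq1$, this is at least $1$. If $|I_{1j}|<1$, it is strictly increasing in $y$ and equals $I_{1j}$ at $y=I_{1j}r_j$, so it exceeds $I_{1j}$. Since $I>-1$ and $I_{12}+I_{13}\geq0$, in all cases $\partial h/\partial r_1>0$. The last assertion follows, as $h\to r_2+r_3-l_{23}$ when $r_1\to0$.

Now suppose $l_{23}=l_{12}+l_{13}$, and put $\mu=l_{12}l_{13}l_{23}+l_{23}r_1^2-l_{13}r_2^2-l_{12}r_3^2$. From $\partial l_{ij}/\partial u_i=(l_{ij}^2+r_i^2-r_j^2)/(2l_{ij})$ we compute
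\[
\frac{\partial h}{\partial u_2}=-\frac{\mu}{2l_{12}l_{23}},\qquad\frac{\partial h}{\partial u_3}=-\frac{\mu}{2l_{13}l_{23}}.
\]
By homogeneity, the three partial derivatives add up to $h=0$. So $\nabla h$ is a multiple of the stated vector, and the multiple is positive because $\partial h/\partial u_1>0$.
\end{proof}

Constraints of this kind satisfy a linear error bound, with no assumption of transversality or strict feasibility.

\begin{lemma}\label{lem-error}
Let $f_1,\cdots,f_n$ be $C^1$ functions near $0\in\R^N$ which vanish at $0$. Suppose that for each $a$ there are $S_a\subset V$ and $i_a\in S_a$ such that $f_a$ depends only on the differences $u_i-u_j$ with $i,j\in S_a$, and the differential $\ell_a$ of $f_a$ at $0$ is a positive multiple of
\[
v\mapsto v_{i_a}-\sum_{j\in S_a\setminus\{i_a\}}p_{aj}v_j,\qquad p_{aj}>0,\quad\sum_jp_{aj}=1.
\]
Put $\varepsilon(u)=\max\{0,f_1(u),\cdots,f_n(u)\}$. Then for every $u$ near $0$ there is $\hat u$ with $|\hat u-u|\leq C\varepsilon(u)$ and $f_a(\hat u)\leq0$ for all $a$.
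\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the cone $\{v\mid\ell_a(v)\leq0\text{ for all }a\}$, and let $J$ be the set of those $a$ for which $\ell_a$ vanishes on all of $\mathcal{C}$. By adding finitely many vectors of $\mathcal{C}$, we find $v^0\in\mathcal{C}$ with $\ell_a(v^0)<0$ for all $a\notin J$. Let $X$ be the linear space of vectors that are constant on $S_a$ for each $a\in J$.

We claim that $\mathcal{C}\subset X$. If $v\in\mathcal{C}$, then for every $a$
\[
e^{v_{i_a}}\leq\exp\Big(\sum_jp_{aj}v_j\Big)\leq\sum_jp_{aj}e^{v_j},
\]
so the vector $(e^{v_i})_{i\in V}$ also lies in $\mathcal{C}$. For $a\in J$, both inequalities must then be equalities. By the strict convexity of $\exp$, the vector $v$ is constant on $S_a$. This proves the claim.

If $\ell_a(v)\leq0$ merely for $a\in J$, then $v+sv^0\in\mathcal{C}$ for large $s$, and so $v\in X$. By compactness of the unit sphere,
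\[
\max_{a\in J}\ell_a(z)\geq c|z|\quad\text{for all nonzero }z\in X^\perp.
\]
(If $J$ is empty, then $X^\perp=\{0\}$.) Write $u=w+z$ with $w\in X$ and $z\in X^\perp$. For $a\in J$ we have $f_a(u)=f_a(z)=\ell_a(z)+o(|z|)$. Hence $|z|\leq C\varepsilon(u)$ for $u$ near $0$, and therefore $f_a(w)\leq C\varepsilon(u)$ for all $a$.

Set $\hat u=w+C_1\varepsilon(u)v^0$. Since $\hat u\in X$, we have $f_a(\hat u)=0$ for $a\in J$. For $a\notin J$, the derivative of $f_a$ in the direction $v^0$ is at most $-c$ near $0$. So $f_a(\hat u)\leq0$ if the constant $C_1$ is large enough and $u$ is close enough to $0$.
\end{proof}

\begin{proposition}\label{prop-growth}
Let $Z=\{u\mid\tK(u)=\bK\}$ and $u^*\in Z$. For all $u$ near $u^*$,
\[
G_{\bK}(u)-G_{\bK}(u^*)\geq c\,\dist(u,Z)^2.
\]
\end{proposition}

\begin{proof}
Since $\nabla G_{\bK}(u^*)=0$, the left hand side equals $\sum_\tau B_\tau(u,u^*)$. We attach functions $f$ to each face $\tau$ according to its shape at $u^*$.

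\emph{Case 1: $\tau$ is nondegenerate.} Take the functions $f=(u_i-u_i^*)-(u_j-u_j^*)$ for all ordered pairs of distinct vertices of $\tau$. By Lemma \ref{lem-Xu}, $B_\tau(u,u^*)\geq cf(u)^2$ near $u^*$.

\emph{Case 2: $\tau=\{123\}$ and $l_{23}=l_{12}+l_{13}$.} Take the scale invariant function $f=h/l_{23}$, with $h$ as in Lemma \ref{lem-h}. At points near $u^*$ with $h>0$, the face is nondegenerate and
\[
\frac{(\pi-\theta_1)^2}{2}\geq1+\cos\theta_1=\frac{h\,(l_{12}+l_{13}+l_{23})}{2l_{12}l_{13}}\geq ch.
\]
So $\partial B_\tau(u,u^*)/\partial u_1=\pi-\theta_1\geq c\sqrt h$ there. Near $u^*$ we also have $c\leq\partial h/\partial u_1\leq C$. Given $u$ near $u^*$ with $h(u)>0$, decrease $u_1$ until $h=0$. Integration along this short segment gives $B_\tau(u,u^*)\geq ch(u)^{3/2}\geq cf(u)^2$.

\emph{Case 3: a triangle inequality of $\tau$ is strictly reversed.} Take no function. The angles of $\tau$ are constant near $u^*$.

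With $u^*$ as the origin, these functions satisfy the hypotheses of Lemma \ref{lem-error}; in Case 2 this is Lemma \ref{lem-h}. We have shown that $\sum_\tau B_\tau(u,u^*)\geq c\,\varepsilon(u)^2$. The point $\hat u$ given by Lemma \ref{lem-error} is near $u^*$ and satisfies all inequalities $f\leq0$. In each of the three cases this implies $\tth_\tau(\hat u)=\tth_\tau(u^*)$. Hence $\hat u\in Z$, and $\dist(u,Z)\leq C\varepsilon(u)$.
\end{proof}

For the divergent solutions we need to know how fast $G_x$ approaches its infimum. Write $\|w\|=\max_i|w_i|$.

\begin{lemma}\label{lem-tail}
Let $x\in\cP$. There are $q>0$ and points $w_n$, $n\geq1$, with
\[
\|w_n\|\leq n,\qquad\tK(w_n)\to x,\qquad G_x(w_n)-\inf G_x\leq Ce^{-qn/2}.
\]
If $x\notin\tK(\R^N)$, we may also require $|\tK(w)-x|\geq ce^{-q\|w\|}$ for all $w\in\R^N$.
\end{lemma}

\begin{proof}
If $x\in\tK(\R^N)$, let $w_n$ be a fixed minimizer for all large $n$. Otherwise, the nonincreasing function
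\[
\varphi(R)=\min_{\|w\|\leq R}|\tK(w)-x|
\]
is positive. It tends to $0$: since $G_x$ is bounded below, $G_x(w)+\delta\sqrt{1+|w|^2}$ has a minimizer for each $\delta>0$, and $|\nabla G_x|\leq\delta$ there. The function $\rho\mapsto\varphi(\ln\rho)$ is globally subanalytic, being the minimum of $|\tK-x|$ over $r\in[\rho^{-1},\rho]^N$. By (O2), there is $q>0$ with $ce^{-qR}\leq\varphi(R)\leq Ce^{-qR}$ for all $R\geq0$.

Let $w_n$ attain $\varphi(n)$. By convexity, $G_x(w_n)-G_x(v)\leq\varphi(n)|w_n-v|$ for all $v$. Keeping $v$ fixed, we see that $G_x(w_n)\to\inf G_x$. Taking $v=w_{n+1}$ and summing, we get
\[
G_x(w_n)-\inf G_x\leq C\sum_{k\geq n}(k+1)e^{-qk}\leq Ce^{-qn/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
By (\ref{incl}), $\cP$ is nonempty, the three cases are exclusive and exhaustive, and the first one includes $\cP^\circ$. Since $G_{\bK}$ is convex, the distance between any two solutions is nonincreasing. In particular solutions are unique, as shown in \cite{Xu2}. Comparing $u(t)$ with $u(t+s)$ and letting $s\to0$, we also see that $|u'(t)|$ is nonincreasing.

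\emph{Step 1: the angles and (\ref{asymp}).} Put $H=G_{K^*}$, $m=\inf H>-\infty$ and $p=\bK-K^*$, so that $u'=p-\nabla H(u)$. As $\tK$ takes values in the convex set $\cP$, the definition of $K^*$ gives
\[
\langle\nabla H,p\rangle=\langle\tK-K^*,\bK-K^*\rangle\leq0\quad\text{on }\R^N.
\]
Hence $H(u(t))$ is nonincreasing, and $H(w+tp)\leq H(w)$ for all $w$ and $t\geq0$. By convexity,
\[
\frac12\frac{d}{dt}|u-tp-w|^2=\langle\nabla H(u),w+tp-u\rangle\leq H(w)-H(u(t)).
\]
Integrating and using the monotonicity of $H(u(t))$, we obtain
\[
\frac12|u(t)-tp-w|^2+t\big(H(u(t))-m\big)\leq\frac12|u(0)-w|^2+t\big(H(w)-m\big).
\]
Take $w=w_n$ from Lemma \ref{lem-tail}, with $x=K^*$ and $n=\lceil\frac2q\ln t\rceil$. The right hand side is then $O(\ln^2t)$. It follows that $u(t)=tp+O(\ln t)$ and $H(u(t))\to m$. By Lemma \ref{lem-angles}, the angles converge along every minimizing sequence of $H$, always to the same limits. Since $w_n$ is such a sequence, $\tK(u(t))\to\lim\tK(w_n)=K^*$. This also settles case (3).

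\emph{Step 2: case (1).} Now $p=0$, and the set $Z$ of minimizers of $H$ is nonempty, closed and convex. Its points are stationary solutions, so $|u(t)-z|$ is nonincreasing for each $z\in Z$. Thus $u(t)$ has an accumulation point $u^*$. This point lies in $Z$ by Step 1, and therefore $u(t)\to u^*$.

Let $z(t)$ be the point of $Z$ nearest to $u(t)$, and $d(t)=|u(t)-z(t)|$. The squared distance to a closed convex set is $C^1$. For large $t$, convexity and Proposition \ref{prop-growth} give
\[
\frac12\frac{d}{dt}d^2=-\langle\nabla H(u),u-z\rangle\leq-\big(H(u)-m\big)\leq-cd^2.
\]
So $d(t)\leq Ce^{-ct}$. Since $|u(s)-z(t)|\leq d(t)$ for all $s\geq t$, we conclude that $|u(t)-u^*|\leq2d(t)\leq Ce^{-ct}$.

\emph{Step 3: case (2).} Again $p=0$, and Step 1 gives the upper bound. Because $|u'|$ is nonincreasing,
\[
t|u'(t)|^2\leq\int_0^t|u'|^2\,ds\leq H(u(0))-m.
\]
By Lemma \ref{lem-tail}, $ce^{-q\|u(t)\|}\leq|u'(t)|\leq Ct^{-1/2}$. Hence $\|u(t)\|\geq\frac{1}{2q}\ln t-C$.
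\end{proof}

\section{The range of the curvature}\label{sec-range}

Given $\emptyset\neq A\subsetneq V$, call a face \emph{mixed} if it has vertices both in $A$ and outside $A$. Some edge joins $A$ to its complement, so there are at least two mixed faces.

\begin{lemma}\label{lem-tight}
If some mixed face is nondegenerate at $u$, then $\sigma_A(\tK(u))>0$.
\end{lemma}

\begin{proof}
Put $x=\tK(u)\in\cP$ and suppose $\sigma_A(x)=0$. Since $G_x$ is Lipschitz, Proposition \ref{prop-PL} shows that $G_x(u-s\one_A)$ is bounded for $s\geq0$. This function of $s$ is convex and minimal at $s=0$, so it is constant for $s\geq0$. Therefore each of the concave functions $W_\tau(u-s\one_A)$ is affine for $s\geq0$. For a nondegenerate mixed face, this contradicts Lemma \ref{lem-Xu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
(1) By Lemmas \ref{lem-W} and \ref{lem-tight}, for each $A$ there is a point of $\cP$ where $\sigma_A>0$. The average of these points lies in $\cP^\circ$. The inclusions are (\ref{incl}).

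(2) Lemma \ref{lem-tight} gives $K(\Omega)\subset\cP^\circ$; for $I\geq0$ this is proved in \cite{GJ}. If $I\leq1$, then $\Omega=\R^N$ by Lemma \ref{lem-h}, and (1) gives equality, as is known from \cite{T,GHZ}.

Suppose $I_e>1$ for some edge $e$. If $\Omega$ is empty, there is nothing to prove. Otherwise, consider the sets $\{l_{jk}=l_{ij}+l_{ik}\}\subset\R^N$ for all faces and all choices of apex. By Lemma \ref{lem-h}, each of them is empty or a smooth hypersurface, and the support of its normal vector is exactly $\{i,j,k\}$. Hence two of them are disjoint if they come from the same face, and transversal if they come from different faces. Their pairwise intersections thus have codimension two.

By Lemma \ref{lem-h}, $\R^N\setminus\Omega$ has interior points. A generic segment from a given point of $\Omega$ to such a point misses all the pairwise intersections. At the first point $u$ of this segment outside $\Omega$, exactly one face is degenerate. Then $\tK(u)\in\cP^\circ$ by Lemma \ref{lem-tight}, while $\tK(u)\notin K(\Omega)$ by Lemma \ref{lem-angles}.

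(3) Let the vertices be $1,2,3,4$. Take $I_{23}=J$ large and $I=1$ on the other edges, and consider
\[
r=(1,\epsilon,1,1),\qquad\epsilon=\frac{7}{2J}.
\]
The faces $\{124\}$ and $\{134\}$ are formed by mutually tangent circles, so they are nondegenerate. As $J\to+\infty$, the side lengths of $\{123\}$ and $\{423\}$ tend to $1,2,\sqrt8$. Hence this metric lies in $\Omega$ for large $J$. Its cone angles at the vertices $1$ and $4$ are equal, and tend to
\[
\alpha=\arccos\Big(-\frac34\Big)+\frac\pi3>\pi.
\]
The same is true of the metric with radii $(1,1,\epsilon,1)$. Let $x$ be the midpoint of the two curvature vectors. Then $x_2=x_3$ and $x_1=x_4=2\pi-\alpha+o(1)$.

Suppose $x\in K(\Omega)$ for arbitrarily large $J$. The transpositions $(14)$ and $(23)$ preserve both $I$ and $x$. By the rigidity theorem of Luo \cite{Luo}, the metric realizing $x$ has radii $(1,s,s,1)$ up to scaling. The triangle inequality in $\{123\}$ reads $s\sqrt{2+2J}<2(1+s)$, so $s\to0$. The cone angle at the vertex $1$ is then less than
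\[
\pi+2\arccos\frac{1}{1+s}=\pi+o(1).
\]
This contradicts $\alpha>\pi$. So $K(\Omega)$ is not convex for large $J$.
\end{proof}

\section{Examples}\label{sec-examples}

Let $\mathcal{T}_6$ be the quotient of the equilateral triangular lattice by three times its translation group. It is a triangulation of the torus in which all vertices have degree $6$. By (\ref{sigma}),
\[
\sigma_A(0)=\sum_{\tau\in F}\Big(g_\tau(A)-\frac\pi3|A\cap\tau|\Big).
\]
If $I>-\frac12$, every mixed face contributes a positive term and every other face contributes zero. Hence
\begin{equation}\label{hex}
0\in\cP^\circ\quad\text{on $\mathcal{T}_6$ whenever }I>-\tfrac12.
\end{equation}

\begin{example}
On $\mathcal{T}_6$, take $I>7$ on the horizontal edges and $I=1$ on the others. For all $u$ near $0$, every face is degenerate, with apex opposite to its horizontal edge. Each vertex is the apex of two faces, so $\tK=0$ near $u=0$. By Lemma \ref{lem-angles}, $\Omega$ contains no flat metric, and Theorem \ref{thm-GJ} does not apply. By Theorem \ref{thm-B}, every solution with $\bK=0$ converges exponentially fast. Here the limit is not unique, even up to scaling.
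\end{example}

\begin{example}\label{ex-boundary}
On any triangulation, take $I\equiv2$ and a metric $u$ in which one radius $r_v$ is much smaller than all the others. Every face at $v$ is degenerate with apex $v$, so $\bK=\tK(u)$ satisfies $\sigma_{\{v\}}(\bK)=0$. For this $\bK$ we are in case (1) of Theorem \ref{thm-B}. If $I\equiv1$ instead, the functions $\sigma_A$ are unchanged, but $\tK(\R^N)=\cP^\circ$, and the same $\bK$ falls under case (2).
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-D}]
(1) Take a $3\times3$ square grid on the torus, and join the center of each square to its four corners. Put $I=-b^2$ on the sides of the squares and $I=-b$ on the new edges. Consider the metrics in which all centers have one radius and all corners have another, and let $s$ be the ratio of the first radius to the second. Up to scaling, each face is isosceles, with base $\sqrt{2-2b^2}$ and legs $\sqrt{1-b^2+(s-b)^2}$. So all these metrics lie in $\Omega$.

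The curvature $\kappa(s)$ at a center is zero for $s=b$, and is positive and strictly decreasing on $[0,b)$. The curvature at a corner is $-\kappa(s)$. Thus $s=b$ is a flat metric. The flow preserves this family, and reduces to $(\ln s)'=-2\kappa(s)$. If $s(0)<b$, then $s(t)\to0$, and the solution does not converge.

(2) Color the vertices of $\mathcal{T}_6$ by $1,2,3$ so that every face has all three colors. From now on, indices denote colors. Put
\[
I_{12}=I_{13}=-b,\qquad I_{23}=d=\tfrac12(b^{-2}-3)>\tfrac12.
\]
Then $0\in\cP^\circ$ by (\ref{hex}). Consider the metrics that depend only on the color, normalized by $u_1+u_2+u_3=0$. They form a plane on which the flow reads $u_i'=6\tth_i-2\pi$, so the equilibria are given by $l_{12}=l_{13}=l_{23}$. We have
\begin{equation}\label{factor}
l_{12}^2-l_{13}^2=(r_2-r_3)(r_2+r_3-2br_1).
\end{equation}
If $r_2=r_3$, rescale so that both equal $1$. Then $l_{12}=l_{23}$ becomes $(r_1-b^{-1})(r_1+b^{-1}-2b)=0$, so $r_1=b^{-1}$. If $r_2+r_3=2br_1$, rescale so that $r=(b^{-1},1+y,1-y)$. Then $l_{12}=l_{23}$ becomes $(2d-1)y^2=0$, so $y=0$. Hence the plane contains exactly one equilibrium $u^*$. It lies in $\Omega$, and its radii are proportional to $(b^{-1},1,1)$.

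By Corollary \ref{cor-proper}, the restriction of $G_0$ to the plane is proper and bounded below. Its only critical point $u^*$ is therefore its unique minimizer, and its sublevel sets shrink to $u^*$. So a solution starting in the plane near $u^*$ stays near $u^*$, where the vector field is smooth. It converges to $u^*$ by Theorem \ref{thm-A}.

Choose such a solution with $w=u_2-u_3\neq0$ at $t=0$. The line $\{w=0\}$ is invariant, so $w$ never vanishes. Both factors in (\ref{factor}) vanish at $u^*$, whence
\[
|w'|=6|\theta_2-\theta_3|\leq C|l_{12}^2-l_{13}^2|\leq C|w|\,|u-u^*|.
\]
Since $w\to0$, this forces $\int_0^{+\infty}|u(t)-u^*|\,dt=+\infty$. Thus the convergence is not exponential.
\end{proof}

\end{document}
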